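# Evaluating massless QCD tree amplitudes in almost linear time: closed N$^k$MHV formulae versus off-shell recursion

Claude

*Autonomous unpublished manuscript*

**Abstract.** A color-ordered tree amplitude with $n$ partons costs $O(n^3)$ operations in the Berends-Giele recursion, while the standard closed N$^k$MHV formulae contain of order $n^{2k}$ terms. The recursion is therefore preferred from the NNMHV level on. We show that, for physical momenta, both scalings can be reduced to almost linear for every fixed $k$, with any admissible number of quark lines. If adjacent two-particle invariants are at least $y$ times the squared collision energy, the ratio of the amplitude to the Parke-Taylor factor is obtained to accuracy $\epsilon$ in $n\,[\log(n/y\epsilon)]^{O(k+1)}$ operations. The bound is deterministic, includes rounding errors and extends to the helicity sum over an entire N$^k$MHV sector. We also give an exact evaluation of the NNMHV gluon amplitudes in $O(n^2\log^3n)$ operations. The results are asymptotic, and no timings are reported.

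## 1 Introduction

Predictions for multi-jet production require tree amplitudes at very many phase space points. The growth of the evaluation time with the number of partons $n$, and the number of digits that survive the evaluation, are therefore basic properties of any method.

Two approaches are well established. The Berends-Giele recursion [1] treats all helicities alike and takes $O(n^4)$ operations. Splitting the four-gluon vertex lowers this to $O(n^3)$ [2,3], which remains the cost per ordering and helicity in recent programs [4]. The closed formulae of Drummond and Henn [5], carried over to QCD in ref. [6], have of order $n^{2k}$ terms at the N$^k$MHV level. Following earlier comparisons of recursive methods [2,7], Badger, Biedermann, Hackl, Plefka, Schuster and Uwer [8] measured the speed and accuracy of both approaches. They found the formulae faster for MHV and NMHV amplitudes, with scalings $n$ and $n^2$, and the recursion faster from NNMHV on.

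The recursion has the structure of a parsing problem, so Valiant's reduction to matrix multiplication [9] applies to it. With the recent bound $9/4$ on the matrix multiplication exponent [10] this would give $n^{9/4+o(1)}$. However, no method that forms all the off-shell currents can go below $n^2$, since that is their number.

In this work we show that every fixed helicity sector can be evaluated in time $n$ times a power of a logarithm. Up to that logarithmic factor, this is the time needed to read the momenta. We first sum the positive-helicity gluons exactly, obtaining formulae with $O(k+1)$ summation indices whose only two-index denominators are physical propagators. We then show that positivity of the energies makes these propagators separable, to any accuracy, into a few products of one-index functions. The amplitude thereby reduces to running sums.

Several tools are taken from earlier work. The description of like-helicity currents as a self-dual field, and the idea of adding the other particles as perturbations, are from refs. [11,12]. Propagators in a self-dual field were reduced to the scalar one in ref. [13]. Currents with two off-shell legs were studied in refs. [14,15], and the one-sided kernel in eq. (11) is Mahlon's. A formula without spurious poles for NMHV amplitudes was given in ref. [16]. The blockwise separation of a kernel is the idea behind fast multipole and hierarchical matrix methods [17,18]. Our contribution is the almost linear bound, together with the uniform kinematic estimate that makes it possible. We treat one color ordering. For recent work on the complexity of color sums see ref. [19].

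## 2 Description of the method

As in ref. [8], $A_n$ denotes a color-ordered (primitive) amplitude with $n\ge4$ gluons and massless quarks of arbitrary flavors. Overall phases will be ignored. All momenta are counted as outgoing and written as $2\times2$ matrices $p_i=\lambda_i\tilde\lambda_i$, with $p^2=\det p$. For columns and rows we set $\langle ij\rangle=\lambda_i^1\lambda_j^2-\lambda_i^2\lambda_j^1$ and $[uv]=u_1v_2-u_2v_1$. The region momenta and propagators are

$$
x_1=0,\quad x_i-x_{i+1}=p_i,\quad x_{ij}=x_i-x_j,\qquad
g_{ij}=\begin{cases}1/x_{ij}^2,&2\le j-i\le n-2,\\ 0,&\text{otherwise.}\end{cases}\tag{1}
$$

We consider real $2\to n-2$ scattering, with the incoming partons anywhere in the ordering. We work in the center-of-mass frame, in units $s=1$, with $\|\lambda_i\|=\|\tilde\lambda_i\|$. The only cut is

$$
|2p_i\cdot p_{i+1}|\ge y>0\qquad\text{for all }i\text{ modulo }n.\tag{2}
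$$

This is weaker than the cut on all pairs in ref. [8], where $y=10^{-10}$. We will see in Section 3.1 that it implies $|g_{ij}|\le y^{-2}$. The natural quantity to compute is

$$
\mathcal M_n=\langle12\rangle\langle23\rangle\cdots\langle n1\rangle\,A_n ,\tag{3}
$$

which equals $\langle ij\rangle^4$ for an MHV gluon amplitude. The prefactor costs $O(n)$ operations.

We call the negative-helicity gluons, quarks and anti-quarks *marked* legs. An N$^k$MHV amplitude with $n_q$ quark lines has

$$m=k+2+n_q\le 2k+4$$

of them. By cyclicity we place them at $l_1<\dots<l_m=n$, and we put $l_0=0$. The construction remains valid if a positive-helicity gluon is marked as well.

**Main result.** *Let $0<\epsilon\le1/2$ and $L=\log_2(n/y\epsilon)$. At every phase space point obeying (2), a deterministic algorithm computes $\mathcal M_n$ with absolute error at most $\epsilon$ in*

$$
n\,(mL)^{O(m)}\tag{4}
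$$

*arithmetic operations and comparisons, with an absolute constant in the exponent. Floating point numbers with $O(m^2L^2)$ bits suffice, so (4) also bounds the number of bit operations.*

The derivation occupies the rest of this section and Sections 3.1–3.3.

### 2.1 Berends-Giele recursion in matrix form

We collect the gluon currents of the legs $i,\dots,j-1$, normalized as in refs. [8,20], as the entries $(i,j)$ of a strictly upper triangular $n\times n$ matrix $J_\mu$. The quark currents of flavor $f$ likewise form matrices $\psi^f$ and $\bar\psi^f$. With $D_\mu=\mathrm{diag}(x_{i\mu})-J_\mu/\sqrt2$, let $\mathcal E$ denote the collection of expressions

$$
\mathcal E_\nu=[D^\mu,[D_\mu,D_\nu]]-\kappa\sum_f(\gamma_\nu)_{\alpha\beta}\{\bar\psi^f_\alpha,\psi^f_\beta\},\qquad
\gamma^\mu[D_\mu,\psi^f],\qquad [D_\mu,\bar\psi^f]\gamma^\mu .\tag{5}
$$

The constant $\kappa$ is fixed by the quark-gluon vertex. The recursion, together with current conservation, states that all entries of $\mathcal E$ except $(1,n)$ vanish. Contracting $\mathcal E_{1n}$ with the wave function of leg $n$ gives $A_n$, up to a fixed constant. This is the usual equivalence between tree currents and classical field equations [1,12,21].

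The Jacobi and Leibniz rules give a Bianchi identity: for arbitrary matrices, $[D^\nu,\mathcal E_\nu]$ is a sum of products of a quark matrix with one of the Dirac expressions in (5).

We need the freedom to change gauge. Call any set of upper triangular matrices a *solution* if it has the same diagonal and first superdiagonal as above, and $\mathcal E$ vanishes outside $(1,n)$. Then every solution gives the same amplitude.

To see this, suppose two solutions agree for $j-i<\ell$, where $2\le\ell\le n-2$. Their difference at $j-i=\ell$ obeys the free field equations with $x_{ij}^2\ne0$. It is thus zero for the quarks and of the form $\Omega_{ij}x_{ij}^\mu$ for the gluon. Conjugating one solution by $1+\Omega$ removes this difference, and changes neither the shorter entries nor $\mathcal E$. By induction we may assume that the solutions differ only at $(1,n)$. The two values of $\mathcal E_{1n}$ then differ by a free wave operator acting on that difference, which the on-shell wave function of leg $n$ annihilates.

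### 2.2 Summation of the positive-helicity gluons

Write $\lambda_i=\rho_i(1,z_i)^T$. We can arrange $|z_i|=O(n)$ by the substitution $\lambda_i^1\to\lambda_i^1+t\lambda_i^2$, which preserves all spinor products. Indeed, the requirement $|t+\lambda_i^1/\lambda_i^2|\ge1/(3n)$ excludes at most one of the $n+1$ values $t=0,1/n,\dots,1$ for each leg. An allowed value is found in $O(n\log n)$ steps.

Let $u_i,v_i$ be the two rows of $x_i$, and let $\pi_i=\rho_i\tilde\lambda_i$. Then

$$
u_i-u_{i+1}=\pi_i,\qquad v_i-v_{i+1}=z_i\pi_i .
$$

Put $c_i=z_{i+1}-z_i$, cyclically, and multiply the wave function of every leg $i$ by $\rho_i^2c_i$. Since $\prod_i\rho_i^2c_i=\prod_i\langle i\,i{+}1\rangle$, this turns $A_n$ into $\mathcal M_n$.

For an unmarked leg we use the polarization $\sqrt2\,o\tilde\lambda_i/\langle o\,i\rangle$ with $o=(0,1)^T$. After the rescaling, $D_{i,i+1}=c_i\,o\,\pi_i$. For a marked gluon we take as reference the coordinate spinor that gives the larger denominator. All components of $x_i$, $\pi_i$, $c_i$ and of the rescaled wave functions are then $O(n)$.

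The marked legs divide the matrix indices into *runs* $I_r=\{l_{r-1}+1,\dots,l_r\}$. Let $Q_i$ project on the indices $\le i$, and let $E_i=Q_i-Q_{i-1}$. Define

$$
(R_i)_{i'j'}=c_{j'-1}\quad\text{if }i'\le i<j'\text{ and }i',j'\text{ lie in the same run},
$$

with all other entries zero. In particular $R_i=0$ for a marked leg. We claim that the diagonal blocks of (5) are solved by vanishing quark fields and the gluon field $D^0$ with rows

$$
U=\mathrm{diag}(u_i),\qquad V=\mathrm{diag}(v_i)+\sum_i\pi_iR_i .\tag{6}
$$

Its first superdiagonal is the required one.

To verify the claim, introduce a parameter $z$ and set $\Pi_i=Q_i+R_i/(z_i-z)$, with $\Pi_0=0$. For $i<j$, direct multiplication gives

$$
R_iQ_j=R_i-Q_iR_j,\qquad R_iR_j=(z_j-z_i)\,Q_iR_j ,
$$

where we used $c_i+\dots+c_{j-1}=z_j-z_i$. For $i\le j$ we also have $Q_jR_i=R_i$ and $R_jQ_i=R_jR_i=0$. Hence $\Pi_i\Pi_j=\Pi_j\Pi_i=\Pi_i$ for $i\le j$. The matrices $\Gamma_i(z)=\Pi_i-\Pi_{i-1}$ therefore satisfy $\Gamma_i\Gamma_j=\delta_{ij}\Gamma_i$ and sum to one. Summation by parts yields

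$$
\Lambda(z):=V-zU=\sum_i(v_i-zu_i)\,\Gamma_i(z).\tag{7}
$$

The two components of $\Lambda(z)$ thus commute for every $z$, that is

$$
[U_1,U_2]=[V_1,V_2]=[U_1,V_2]+[V_1,U_2]=0 .\tag{8}
$$

These are the self-duality equations. By the Jacobi identity they imply the Yang-Mills equations, which proves the claim.

Next we need the scalar propagator in this background. A hat denotes the action by commutator on matrices $Y$ supported on a block $I_r\times I_{r'}$ with $r<r'$. By (8),

$$
\Box:=\hat D^{0\mu}\hat D^0_\mu=\hat U_1\hat V_2-\hat U_2\hat V_1=\hat U_1\hat\Lambda_2-\hat U_2\hat\Lambda_1 ,
$$

and so

$$
\Box\,\hat\Lambda_1^{-1}\hat\Lambda_2^{-1}=\hat U_1\hat\Lambda_1^{-1}-\hat U_2\hat\Lambda_2^{-1}.\tag{9}
$$

For the moment take the $z_i$ generic, and translate all $x_j$ with $j\in I_{r'}$ by a common generic vector. Write $u_{ij}=u_i-u_j$ and $v_{ij}=v_i-v_j$. The operator $\hat\Lambda_1$ is triangular, so its inverse has poles only at $\zeta_{ij}=(v_{ij})_1/(u_{ij})_1$. At these points $\hat\Lambda_2^{-1}$ and all $\Gamma_i$ are regular.

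We sum the residues of (9) over these points. The right-hand side gives $-1$, because $\hat U_1\hat\Lambda_1^{-1}\sim-1/z$ at infinity. Inserting (7) on the left, we find for $G=\Box^{-1}$

$$
GY=\sum_{i\in I_r,\;j\in I_{r'}}\frac{\Gamma_i(\zeta_{ij})\,Y\,\Gamma_j(\zeta_{ij})}{x_{ij}^2}.
$$

The poles at $\zeta_{ij}=z_l$ are spurious and are not controlled by the cut, so we must cancel them explicitly. Collecting equal matrices gives

$$
GY=\sum_{i,j}\Big(g_{ij}E_iYE_j+W^{L}_{ij}R_iYE_j+W^{R}_{ij}E_iYR_j+W_{ij}R_iYR_j\Big),\tag{10}
$$

where for now $g_{ij}=1/x_{ij}^2$ throughout the block, and

$$
W^L_{ij}=[\pi_iu_{ij}]\,g_{ij}g_{i+1,j},\qquad W^R_{ij}=-[\pi_ju_{ij}]\,g_{ij}g_{i,j+1},\tag{11}
$$

$$
W_{ij}=-g_{ij}g_{i+1,j+1}\Big([\pi_iu_{ij}][\pi_ju_{i+1,j}]\,g_{i+1,j}+[\pi_ju_{ij}][\pi_iu_{i,j+1}]\,g_{i,j+1}\Big).\tag{12}
$$

To check these coefficients, put $d_{\sigma\tau}=x^2_{i+\sigma,j+\tau}$, $u=u_{ij}$ and $w=v_{ij}-z_iu$. Then $d_{00}=[uw]$ and $d_{10}=[u-\pi_i,w]$, and

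$$
W^L_{ij}=\frac{1}{d_{00}(z_i-\zeta_{ij})}-\frac1{d_{10}(z_i-\zeta_{i+1,j})}
=-\frac1{w_1}\Big(\frac{u_1}{d_{00}}-\frac{(u-\pi_i)_1}{d_{10}}\Big)=\frac{[\pi_iu]}{d_{00}d_{10}} .
$$

Here the subscript 1 denotes the first component. Replacing $(\pi_i,z_i)$ by $(-\pi_j,z_j)$ gives $W^R$.

The coefficient $W_{ij}$ is the alternating sum of $1/[d\,(z_i-\zeta)(z_j-\zeta)]$ over the four pairs $(i+\sigma,j+\tau)$ with $\sigma,\tau\in\{0,1\}$. Let $\alpha=[\pi_iu]$, $\beta=[\pi_ju]$, $\gamma=[\pi_i\pi_j]$ and $\delta=z_j-z_i$. Partial fractions and (11) give

$$
\delta\,W_{ij}=\frac{\alpha}{d_{00}d_{10}}-\frac{\alpha+\gamma}{d_{01}d_{11}}+\frac{\beta}{d_{00}d_{01}}-\frac{\beta+\gamma}{d_{10}d_{11}} .
$$

Since $d_{11}=d_{10}+d_{01}-d_{00}-\delta\gamma$, the numerator over $d_{00}d_{10}d_{01}d_{11}$ is

$$
\big(\alpha(d_{01}-d_{00})+\beta(d_{10}-d_{00})-\gamma d_{00}\big)(d_{10}+d_{01})-\delta\gamma(\alpha d_{01}+\beta d_{10}).
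$$

The first factor equals $-\delta\alpha\beta$ by the Schouten identity. Dividing by $\delta$ gives (12).

We now return to the physical momenta. The invariant $x_{ij}^2$ then vanishes at the *corner* $(l_r,l_r+1)$ of a block with $r'=r+1$, and at $(1,n)$. Let $\mathcal V$ be the space of blocks with zero corner entry, taken modulo the entry $(1,n)$, each condition applying where that entry is present. The operators $\hat D^0_\mu$ only move entries upwards and to the right, so they act on $\mathcal V$.

A term of (10) containing the corner propagator depends on $Y$ only through its corner entry. A term containing $g_{1n}$ contributes only to the entry $(1,n)$ of $GY$. Both kinds therefore drop out on $\mathcal V$, and the remaining terms are regular at the physical point. By continuity, (10) with the definition (1) of $g$ is the inverse of $\Box$ on $\mathcal V$.

### 2.3 Closed analytic formulae

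We reduce the quark and gluon propagators to $G$, following ref. [13]. The Dirac operators split into the Weyl operators

$$
\mathcal D=\sigma^\mu\hat D^0_\mu=\begin{pmatrix}\hat U_1&\hat U_2\\ \hat V_1&\hat V_2\end{pmatrix},\qquad
\bar{\mathcal D}=\bar\sigma^\mu\hat D^0_\mu=\begin{pmatrix}\hat V_2&-\hat U_2\\ -\hat V_1&\hat U_1\end{pmatrix}.
$$

Equation (8) says that $\mathcal D\bar{\mathcal D}=\Box$. On the finite-dimensional space $\mathcal V$ we therefore have

$$
\mathcal D^{-1}=\bar{\mathcal D}G,\qquad\bar{\mathcal D}^{-1}=G\mathcal D .\tag{13}
$$

For a gluon fluctuation $\varphi$, the linearization of $\mathcal E_\nu$ is $(\Delta\varphi)_\nu-\hat D^0_\nu(\hat D^0\cdot\varphi)$, where

$$
(\Delta\varphi)_\nu=\Box\varphi_\nu+2\hat F_{\nu\mu}\varphi^\mu,\qquad \hat F_{\mu\nu}=[\hat D^0_\mu,\hat D^0_\nu].
$$

With $\bar\varphi=\bar\sigma^\mu\varphi_\mu$, the Clifford algebra gives

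$$
\overline{\Delta\varphi}=\Box\bar\varphi+\tfrac12\hat F_{\mu\nu}\big(\bar\sigma^\mu\sigma^\nu\bar\varphi-\bar\varphi\,\sigma^\mu\bar\sigma^\nu\big)=\bar{\mathcal D}\mathcal D\,\bar\varphi .
$$

The last step uses $\hat F_{\mu\nu}\sigma^\mu\bar\sigma^\nu=0$, which restates $\mathcal D\bar{\mathcal D}=\Box$. Since $\hat D^0\cdot\varphi=\frac12\mathrm{tr}(\mathcal D\bar\varphi)$, we conclude that

$$
\overline{\Delta^{-1}\mathcal S}=\bar{\mathcal D}\,G^2\,\mathcal D\,\bar{\mathcal S},\qquad
\hat D^0\cdot\Delta\varphi=\Box\,(\hat D^0\cdot\varphi).\tag{14}
$$

We can now construct a solution block by block, in order of increasing $r'-r$. Start with the block $(r,r')$ of all fields equal to zero, except for the external wave function at the corner if $r'=r+1$. Let $\mathcal S$ be the resulting block $(r,r')$ of $\mathcal E$. Its corner entry vanishes because the wave function is on shell. All shorter blocks of $\mathcal E$ vanish already, and the quark matrices have no diagonal blocks. The Bianchi identity therefore gives $\hat D^0\cdot\mathcal S=0$ for the gluon component.

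The equations for a correction to this block are linear, and they do not mix quarks with gluons. We solve the quark equations on $\mathcal V$ with (13), and for the gluon we take $\varphi=-\Delta^{-1}\mathcal S$. By (14), $\Box(\hat D^0\cdot\varphi)=0$, so $\hat D^0\cdot\varphi=0$ on $\mathcal V$ and the gluon equation holds too. The external wave functions are unchanged. After the last block we have a solution in the sense of Section 2.1, and its $\mathcal E_{1n}$ gives $\mathcal M_n$.

Unfolding this construction produces rooted trees with $m-1$ leaves, in which each inner node joins two or three off-diagonal blocks. Such a tree has fewer than $2m$ nodes. Each node involves a bounded number of matrix products and applications of (10). After expanding in components, $\mathcal M_n$ is thus a linear combination, with coefficients of size $2^{O(m)}$, of $m^{O(m)}$ sums of the form

$$
\sum_{i_1,\dots,i_f=1}^n\ \prod_{t=1}^f w_t(i_t)\ \prod_{e}\Theta_e(i_{t_e},i_{t'_e}),\qquad f=O(m).\tag{15}
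$$

There are $O(m)$ two-index factors $\Theta_e(i,j)$. Each is either $g_{ij}$ or the indicator of one of the conditions $i<j$, $i\le j$, $i=j$, $j=i+1$. The weights $w_t$ contain $O(m)$ factors in total. Each of these is an indicator or a component of an $x$, $\pi$, $c$ or wave function, and is therefore $O(n)$.

These formulae are exact, and their list of terms is generated in $m^{O(m)}$ steps.

## 3 Performance and numerical accuracy

A direct evaluation of (15) costs $n^{O(m)}$. The only obstacle to performing the sums one after another is that $g_{ij}$ does not factorize. We remove this obstacle in Section 3.1, count the operations in Section 3.2 and bound the errors in Section 3.3. Section 3.4 contains two further results.

### 3.1 Separation of the propagators

Here we use the real momenta. Our aim is to divide the pairs $i<j$ into product sets, called *cells*, on which $x_{ij}^2$ is nearly constant. Throughout, $\theta=1/20$.

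Let $a<b$ be the incoming legs, and put $q_a=-p_a$ and $q_b=-p_b$. They divide the indices into $T_1=\{1,\dots,a\}$, $T_2=\{a+1,\dots,b\}$ and $T_3=\{b+1,\dots,n\}$. We bisect each of these intervals repeatedly. A pair $i<j$ within one interval belongs to exactly one rectangle (left half)$\times$(right half) of a bisection. The other pairs form the rectangles $T_1\times T_3$, $T_1\times T_2$ and $T_2\times T_3$.

*Timelike rectangles.* On a bisection rectangle whose left half ends at $t$ we have $x_{ij}=P_i+P'_j$, with $P_i=x_{it}$ and $P'_j=x_{tj}$. On $T_1\times T_3$ we have $-x_{ij}=P_i+P'_j$, with $P_i=x_{1i}$ and $P'_j=p_j+\dots+p_n$. In both cases the $P_i$ are partial sums of consecutive final-state momenta. They are therefore positive semidefinite Hermitian matrices, and they are totally ordered as such. The same holds for the $P'_j$.

A partial sum of fewer than two legs forms a group by itself. The others satisfy $y\le\det P\le1$, and we group them by $\lfloor\log_{1+\theta}\det P\rfloor$. This gives $O(\log(2/y))$ groups on each side. A cell is the product of two groups.

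Let $P\le\tilde P$ lie in one group, with $\det P>0$. The eigenvalues of $P^{-1/2}\tilde PP^{-1/2}$ are at least one, and their product is at most $1+\theta$. Hence

$$
P\le\tilde P\le(1+\theta)P .
$$

The invariant mass thus controls the whole four-momentum, however strongly it is boosted. Adding these inequalities for the two groups and taking determinants, we see that $x_{ij}^2$ varies on a cell by at most a factor $(1+\theta)^2$. Moreover $x_{ij}^2\ge y$ whenever $2\le j-i\le n-2$.

*Spacelike rectangles.* Consider $T_1\times T_2$; the case $T_2\times T_3$ follows by exchanging $a$ and $b$. Using $2q_a\cdot q_b=1$, we decompose

$$
x_{ij}=-\xi^+q_a+\xi^-q_b+x_\perp,\qquad -x_{ij}^2=\xi^+\xi^-+|x_\perp|^2 .
$$

Here $\xi^-$ is the sum of $2q_a\cdot p_l$ over the final-state legs among $i,\dots,j-1$. Similarly, $\xi^+$ is the sum of $2q_b\cdot p_l$ over the other final-state legs. If $2\le j-i\le n-2$, the first set contains a neighbor of $a$ and the second a neighbor of $b$. Then $\xi^\pm\ge y$, which completes the proof that $|g_{ij}|\le y^{-2}$.

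Splitting the two sums at the legs $a$ and $b$ respectively gives $\xi^\pm=\xi_i^\pm+\xi_j'^\pm$. Each part lies in $[0,1]$ and is monotonic in its index. We group the indices $i$ by the two numbers $\lfloor\log_{1+\theta}(y+\xi_i^\pm)\rfloor$, and the indices $j$ likewise. By monotonicity there are again $O(\log(2/y))$ groups on each side.

Start from a pair with $g_{ij}\ne0$ and move to any other pair of its cell. The changes satisfy

$$
|\delta\xi_i^\pm|+|\delta\xi_j'^\pm|\le\theta(2y+\xi^\pm)\le3\theta\,\xi^\pm .
$$

Every leg that passes from one set to the other has $|p_\perp|^2=(2q_a\cdot p)(2q_b\cdot p)$. The Cauchy-Schwarz inequality, applied to the sum over these legs, gives $|\delta x_\perp|\le3\theta\sqrt{\xi^+\xi^-}$. It follows that

$$
|\delta x^2|\le(6\theta+18\theta^2)\,\xi^+\xi^-+6\theta\sqrt{\xi^+\xi^-}\,|x_\perp|
\le(9\theta+18\theta^2)\,|x_{ij}^2|=0.495\,|x_{ij}^2| .
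$$

*Expansion on a cell.* On every cell, either $g$ vanishes identically, or $|1-x_{ij}^2/d|\le0.495$ throughout, where $d$ is the invariant at any one pair of the cell. In the first case we set $\tilde g=0$. In the second we truncate the geometric series:

$$
\tilde g_{ij}=\frac1d\sum_{l=0}^{N-1}\Big(1-\frac{(x_i-x_j)^2}{d}\Big)^l,\qquad
|\tilde g_{ij}-g_{ij}|\le2^{-N}|g_{ij}| .\tag{16}
$$

This is a polynomial of degree less than $2N$ in the four components of $x_i$, so it has $O(N^4)$ monomials. We obtain

$$
\tilde g_{ij}=\sum_{\nu=1}^{K}F_\nu(i)\,H_\nu(j)\,\mathbf 1(i\sim_\nu j),\qquad
K=O\big(N^4\log n\,\log^2(2/y)\big),\tag{17}
$$

where each $\sim_\nu$ is an equivalence relation whose classes are intervals.

Explicitly, $\nu$ specifies a bisection depth, a left group number, a right group number and a monomial. The classes of $\sim_\nu$ are the intervals at that depth. The function $F_\nu(i)$ is the monomial in $x_i$, restricted to those $i$ that lie in a left half and have the given group number. The function $H_\nu(j)$ is its coefficient in (16), restricted correspondingly to right halves. It is well defined because $j$ and $\nu$ determine the cell, and hence $d$. Each of the three remaining rectangles counts as one more depth, with a single class. Horner's rule provides all these tables in $O(nKN)$ operations.

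### 3.2 Evaluation time

Replace $g$ by $\tilde g$ in (15), and split the sum according to the relative order of the indices, ties included. There are at most $f^f$ cases. In each, the indicators of $<$, $\le$ and $=$ are constants. After merging equal indices and relabeling, we have a sum over $i_1<\dots<i_h$ with $h\le f$. It vanishes unless every remaining two-index factor has its arguments in increasing order.

For $i<j$, the indicator of $j=i+1$ also has the form (17), with two terms. These correspond to the partitions $\{1,2\},\{3,4\},\dots$ and $\{1\},\{2,3\},\dots$. Expanding all the two-index factors therefore produces $K^{O(m)}$ terms.

Since the classes are intervals, for $t<t'$ we have

$$
\mathbf 1(i_t\sim i_{t'})=\prod_{l=t}^{t'-1}\mathbf 1(i_l\sim i_{l+1}).
$$

Several such conditions on the same neighboring pair combine into one, because the common refinement of interval partitions is an interval partition. Each term is thus a chain,

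$$
\sum_{i_1<\dots<i_h}\ \prod_{t=1}^h\tilde w_t(i_t)\prod_{t=1}^{h-1}\mathbf 1(i_t\sim_t i_{t+1})=\sum_jC_h(j),
$$

which is evaluated by

$$
C_1=\tilde w_1,\qquad C_{t+1}(j)=\tilde w_{t+1}(j)\sum_{i<j,\ i\sim_tj}C_t(i).\tag{18}
$$

The last sum is a running total that is reset at the start of each class. One chain therefore costs $O(m^2n)$ operations, including the preparation of its weights and partitions. The total cost is

$$
n\,(mK)^{O(m)} .\tag{19}
$$

### 3.3 Numerical accuracy

*Truncation.* There are $m^{O(m)}n^{O(m)}$ summands in the formulae (15). By the bounds on the weights and on $g$, their moduli add up to at most $(n/y)^{O(m)}$. Each contains $O(m)$ propagators, so (16) changes it by a relative amount at most $(1+2^{-N})^{O(m)}-1\le2^{O(m)-N}$. The computed value therefore satisfies

$$
|\tilde{\mathcal M}_n-\mathcal M_n|\le2^{-N}(n/y)^{O(m)} .\tag{20}
$$

This is below $\epsilon/2$ for a suitable $N=O(mL)$. Then $K=O(m^4L^7)$, and (19) becomes the bound (4). No assumption about cancellations between terms has been made.

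*Rounding.* Let the input spinors and the arithmetic have relative accuracy $2^{-B}$. The discrete choices are insensitive to such errors. The choices of $t$ and of the reference spinors matter only up to constant factors. The quantities used for grouping are at least $y$, so they are known to relative accuracy $\theta/10$ once $B$ exceeds a fixed multiple of $L$. Grouping the computed values with base $1+\theta/2$ then guarantees the ratios $1+\theta$ used above, and increases the number of groups by only a constant factor. The groups need not be intervals. Likewise, an error of $10^{-3}$ relative to $1/d$ keeps $|1-x_{ij}^2/d|\le1/2$, so (16) holds with the rounded number.

The quantities $x_i$, $\pi_i$, $c_i$ and the wave functions are obtained with absolute error $n^{O(1)}2^{-B}$. From there on the algorithm has no divisions. It evaluates a polynomial of formal degree $O(mN)$ in these quantities and the numbers $1/d$, all of which are $O(n/y^2)$. If every input is replaced by this bound and every constant by its modulus, the output is $(n/y)^{O(mN)}=2^{O(m^2L^2)}$.

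Rounding multiplies each monomial of the expanded output by factors $1+O(2^{-B})$. Their number is at most of the order of the degree times the number of operations. Input and rounding errors together are therefore at most $2^{-B+O(m^2L^2)}$. A suitable $B=O(m^2L^2)$ brings this below $\epsilon/2$, which completes the derivation of the main result.

*Relative accuracy.* A nonzero amplitude can also be obtained to a certified relative accuracy $\epsilon_{\rm rel}\le1$. Run the algorithm with $\epsilon=2^{-1},2^{-2},2^{-4},\dots$, and stop when $|\tilde{\mathcal M}_n|\ge2\epsilon/\epsilon_{\rm rel}$. At that point $|\mathcal M_n|\ge\epsilon/\epsilon_{\rm rel}$, as required. The test succeeds once $\epsilon\le\epsilon_{\rm rel}|\mathcal M_n|/3$, so an accidentally small amplitude enters the cost only through $L$.

### 3.4 Helicity sums and exact NNMHV evaluation

The number of gluon helicity configurations in the N$^k$MHV sector grows as $n^{k+2-n_q}$. Their sum nevertheless obeys a bound of the same form (4).

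Fix the positions, flavors and helicities of the quarks, and mark leg $n$ whatever its helicity. This raises $m$ by at most one. There are $2^{O(m)}$ possible sequences of particle types on the marked legs. For each sequence, the positions $l_r$ enter (15) in only three ways:

- through the run conditions $l_{r-1}<i\le l_r$;
- through the corner conditions $i=l_r$ and $j=l_r+1$;
- through the wave functions, which are one-index weights.

We may therefore treat the $l_r$ as further summation indices, pinning those of the quarks by indicators. Since $g$ is real, $\sum_{\rm hel}|\mathcal M_n|^2$ is again a combination of $m^{O(m)}$ sums of the form (15). Sections 3.1–3.3 apply without change and give it to absolute accuracy $\epsilon$. For gluon scattering, the sum over the sectors $0,\dots,k$ contains the MHV term $|\langle ab\rangle|^8=1$. For that sum the absolute error bound is also a relative one.

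Finally, the NNMHV gluon amplitudes, for which ref. [8] found the crossover, can be accelerated without any truncation and for generic complex momenta. Draw the legs as the sides of an $n$-gon with corners $x_i$. By the MHV rules [22,23], the amplitude is a sum over pairs $e,e'$ of distinct non-crossing diagonals. The summand is $g_eg_{e'}$ times one MHV vertex for each of the three faces. A diagonal $e=(i,j)$ carries the spinor $\lambda_e=x_{ij}\eta$, with $\eta$ a fixed generic column.

Fix the relative order of the endpoints and the runs containing them, which gives a bounded number of cases. In each case the product of the vertex numerators is zero or a fixed polynomial of degree four in each of $\lambda_e$ and $\lambda_{e'}$. Relative to the Parke-Taylor denominator, a corner $t$ at which one diagonal ends, or both end in the order $e,e'$, contributes respectively

$$
\frac{\langle t{-}1\,t\rangle}{\langle t{-}1\,e\rangle\langle e\,t\rangle}\qquad\text{or}\qquad
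\frac{\langle t{-}1\,t\rangle}{\langle t{-}1\,e\rangle\langle e\,e'\rangle\langle e'\,t\rangle}.
$$

The summand is thus a bounded sum of products $F(e)H(e')$, divided by $\langle e\,e'\rangle$ if the diagonals share a corner.

For four distinct endpoints the ranges are $i<j<i'<j'$ and $i<i'<j'<j$. The sum over $e'=(i',j')$ is then read from a table of two-dimensional partial sums, at total cost $O(n^2)$.

For a shared corner $t$, set $\zeta_e=\lambda_e^2/\lambda_e^1$ and absorb the factors $\lambda^1$ into $F$ and $H$. We need $\sum_{e<e'}F(e)H(e')/(\zeta_{e'}-\zeta_e)$ over the ordered list of diagonals at $t$. Bisect this list. The terms joining the two halves form a Cauchy matrix-vector product, which takes $O(n\log^2n)$ arithmetic operations [24]. Recursing on the halves and summing over $t$ gives the exact amplitude in $O(n^2\log^3n)$ operations. We make no claim about the numerical stability of this variant.

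## 4 Conclusions

We have shown that the advantage of off-shell recursion from the NNMHV level on does not persist asymptotically once the closed formulae are suitably reorganized. For fixed $k$, and with $y$ and $\epsilon$ no smaller than an inverse power of $n$, the costs compare as follows.

| | closed formulae [6,8] | Berends-Giele [2–4] | this work, to accuracy $\epsilon$ |
|---|---|---|---|
| NMHV | $n^2$ | $n^3$ | $n(\log n)^{O(1)}$ |
| NNMHV | $n^4$ | $n^3$ | $n(\log n)^{O(1)}$ |
| N$^k$MHV | $n^{2k}$ | $n^3$ | $n(\log n)^{O(k)}$ |

The cost remains $n^{1+o(1)}$ as long as $k=o(\log n/\log\log n)$. This is below the number of off-shell currents, so no advance in matrix multiplication can bring their evaluation down to it. The error is bounded at every point passing the cut, and soft or collinear configurations affect the time and the required precision only through $\log(1/y)$.

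The power of the logarithm in (4) is large. We do not claim a gain at the multiplicities $n\le25$ timed in ref. [8], and we have not implemented the method. The almost linear bound uses real momenta, so it does not cover the complex cuts of generalized unitarity. Whether a subquadratic evaluation exists when $k$ is proportional to $n$ is left open.
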